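\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\G}{\Gamma}
\newcommand{\da}{D^{\alpha}}
\newcommand{\rmd}{\,{\rm d}}
\newcommand{\cS}{\mathcal S}
\newcommand{\Li}{\mathcal L^{-1}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{center}
\LARGE\textbf{Uniqueness and optimal regularity for the one-phase space-fractional Stefan problem with no liquid initial domain}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

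{\small
\noindent\textbf{Abstract:} We consider the one-dimensional Stefan problem whose heat flux is a Caputo derivative of order $\al\in(0,1)$, with a prescribed flux $h$ at the fixed face. For a solid initial domain and a Lipschitz function $h$, Roscani, Ryszewska and Venturato constructed a limit solution and left its uniqueness and optimal regularity open. We prove existence and uniqueness for every non-negative integrable $h$. We then show that, once melting has begun, the free boundary is of class $C^{1+r}$ if and only if the fractional integral of $h$ of order $\al/(1+\al)$ is of class $C^r$, for every $0\le r\le\infty$. In contrast with the classical problem, the interface is smooth only when $h$ is. We also find the sharp regularity up to the initial time.}

\section{Introduction}

We study the melting of a slab in which heat is transported by a non-local flux, with particular attention to the case where the slab is initially solid. Following Voller \cite{Vo}, Fourier's law is replaced by $q=-\da u$, where $u$ is the temperature and
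\[
\da u(x,t)=\frac1{\G(1-\al)}\int_0^x(x-y)^{-\al}u_x(y,t)\rmd y,\qquad 0<\al<1,
\]
is the Caputo derivative in space. The solid is kept at the melting temperature zero, and the physical constants are set equal to one. The balance of energy in the liquid and across the interface $x=s(t)$ gives the following free boundary problem (FBP): find $u$ and $s$ such that
\begin{equation}\label{FBP}
\begin{array}{lll}
(i)& u_t(x,t)=\frac{\p}{\p x}\da u(x,t) & 0<x<s(t),\ 0<t<T,\\
(ii)& -\da u(0^+,t)=h(t)\ge0 & 0<t<T,\\
(iii)& u(s(t),t)=0 & 0<t<T,\\
(iv)& s(0)=b,\quad u(x,0)=u_0(x)\ge0 & 0<x<b,\\
(v)& \dot s(t)=-\lim\limits_{x\to s(t)^-}\da u(x,t) & 0<t<T.
\end{array}
\end{equation}
In the \textbf{$b=0$ case} there is no liquid at the initial time and $h$ is the only datum. Two exponents appear throughout the paper:
\[
\beta=\frac{\al}{1+\al},\qquad \ka=\frac1{1+\al}=1-\beta .
\]

Ryszewska \cite{Ry} solved the problem with $b>0$ and a homogeneous Neumann condition, and a Dirichlet condition is treated in \cite{RRV2}. Roscani, Tarzia and Venturato \cite{RTV} found a self-similar solution for $b=0$ and $h=h_0t^{-\beta}$. The work closest to ours is that of Roscani, Ryszewska and Venturato \cite{RRV}. For $h\in W^{1,\infty}(0,T)$ they solve \eqref{FBP} with $b>0$. Letting $b\to0$ along a subsequence, they obtain a \emph{limit solution} of the $b=0$ case with a Lipschitz free boundary, and they pose its uniqueness and optimal regularity as open problems. The recent survey \cite{RRyV} reports the same result for $b=0$.

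We settle both problems, assuming only that the energy supplied is finite. The regularity is governed by the function
\begin{equation}\label{deff}
f(t)=\frac1{\G(\beta)}\int_0^t(t-\tau)^{\beta-1}h(\tau)\rmd\tau .
\end{equation}
The reason is the formula $\dot s=f/(\G(1-\al)s^\al)+Y$, in which the remainder $Y$ is always smoother than $f$. For the heat equation the free boundary is $C^\infty$ regardless of the smoothness of the boundary data \cite{CH,Sch}. Here the interface feels the temperature of the fixed face directly, and that smoothing is lost. A related effect was found by Semerdjieva \cite{Se} for a parabolic equation with an integral condition on the free boundary.

Our strategy is to stay in the original variables. We subtract from $u$ the explicit solution on the half-line, and we study the difference by means of a Kato-type inequality and explicit barriers. The existence theorem of \cite{RRV} for $b>0$ supplies the approximate solutions.

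Section 2 contains the tools for moving boundary problems (MBP) and for the half-line. In Section 3 we prove uniqueness and existence. Section 4 deals with regularity after melting has begun, and Section 5 with the initial time in the $b=0$ case.

The main results are the following.
\begin{enumerate}
\item[$(i)$] For all non-negative integrable data, and in particular for $b=0$, problem \eqref{FBP} has exactly one solution, and the solutions form an $L^1$-contraction (\textbf{Theorems \ref{contraction} and \ref{existence}}). For almost every time the equation and the boundary conditions hold pointwise (\textbf{Theorem \ref{pointwise}}).
\item[$(ii)$] On any open time interval where $s>0$, and for any $0\le r\le\infty$, the conditions $f\in C^r$, $s\in C^{1+r}$ and $u\in C^{1+r}(\{0<x\le s(t)\})$ are equivalent (\textbf{Theorem \ref{regularity}}).
\item[$(iii)$] If $b=0$ and $h$ is of class $C^\gamma$ up to $t=0$, with $0\le\gamma\le\al$, then $s$ is of class $C^{1+\gamma}$ up to $t=0$ (\textbf{Theorem \ref{corner}}).
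\end{enumerate}
In particular, the limit solution of \cite{RRV} is unique and classical. Its free boundary is of class $C^{1+\al}$ up to the initial time and of class $C^{2+\beta}$ where it is positive, and neither exponent can be improved.

\section{Preliminary results}

\subsection{Basics of fractional calculus}

We allow $0<T\le\infty$, and our standing assumption is
\begin{equation}\label{data}
b\ge0,\qquad 0\le u_0\in L^1(0,b),\qquad 0\le h\in L^1_{loc}[0,T).
\end{equation}
Data given on a closed interval may be extended beyond it. We write $H(t)=\int_0^th$ and $\omega(x)=x^\al/\G(1+\al)$, so that $\da\omega=1$. The Riemann--Liouville integral in $x$ is $I^\gamma v(x)=\frac1{\G(\gamma)}\int_0^x(x-y)^{\gamma-1}v(y)\rmd y$, and $*$ denotes convolution in time unless stated otherwise.

We use two standard facts \cite{SKM}. First, if $\phi\in L^1(0,L)$ and $g\in\mathbb R$, then
\begin{equation}\label{volterra}
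v\in AC[0,L]\ \text{ and }\ \da v=-g+I^1\phi\iff v=v(0)-g\omega+I^{1+\al}\phi .
\end{equation}
Second, let $v\in AC[0,L]$ be H\"older continuous near $L$ with an exponent greater than $\al$, and let $v(L)=0$. By Marchaud's formula, $\da v$ is continuous at $L$ and
\begin{equation}\label{marchaud}
-\da v(L)=\ell_L(v):=\frac1{\G(1-\al)}\Big[\frac{v(0)}{L^\al}+\al\int_0^L\frac{v(y)}{(L-y)^{1+\al}}\rmd y\Big].
\end{equation}
The functional $\ell_L$ is positive.

All H\"older classes are local. Thus $v\in C^r(X)$ means that the derivatives of order at most $\lfloor r\rfloor$ are continuous on $X$, including any boundary points that belong to $X$, and that those of top order are locally H\"older continuous with exponent $r-\lfloor r\rfloor$ when $r$ is not an integer.

\begin{lemma}\label{conv}
Let $0<\nu<1$ and $|k^{(i)}(t)|\le C_it^{\nu-1-i}$ for $t>0$ and all $i\ge0$. Let $g\in L^1_{loc}[0,T)$ be of class $C^r$ on an open interval $J$, or only locally bounded there if $r=0$. Then $k*g\in C^\rho(J)$ for $\rho<r+\nu$, and also for $\rho=r+\nu$ if this is not an integer.
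\end{lemma}
\begin{proof}
Near a point outside the support of $g$ the function $k*g$ is smooth, so we may assume that $g$ has compact support in $J$. Let $\Delta_\ve$ be the difference operator with step $\ve$ and let $n>r$. Then
$\|\Delta_\ve^{n+1}(k*g)\|_\infty\le\|\Delta_\ve k\|_{1}\|\Delta^n_\ve g\|_\infty\le C\ve^{\nu+r}$ on bounded intervals. The claim follows from the characterization of H\"older classes by differences.
\end{proof}

The function $f$ in \eqref{deff} is locally integrable, and it is defined at every $t$ with values in $[0,\infty]$. We have $\ve^{-1}\int_{\tau-\ve}^\tau\theta_+^{\beta-1}\rmd\theta\le C\tau^{\beta-1}$. Hence dominated convergence and Fatou's lemma give $f(t)=\lim_{\ve\to0}\ve^{-1}\int_{t-\ve}^tf$ for every $t>0$. In particular, if $f$ agrees a.e.\ on an open interval with a continuous function, it does so everywhere on that interval.

\subsection{The analysis of the space-fractional MBP}

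We express $(\ref{FBP}\text{-}i,ii)$ through the balance of energy on rectangles.

\begin{defi}\label{defS}
Let $\si\ge0$ be continuous on $[t_0,t_1]$ and $g\in L^1(t_0,t_1)$. We write $z\in\cS(\si,g)$ if:
\begin{enumerate}
\item $z$ is continuous on $\{0<x\le\si(t),\ t_0<t\le t_1\}$, and $t\mapsto z(\cdot,t)\chi_{(0,\si(t))}$ is continuous from $[t_0,t_1]$ to $L^1(0,\infty)$;
\item whenever $t_0<\tau<t\le t_1$ and $0<L<\min_{[\tau,t]}\si$, the function
\[
x\mapsto\int_\tau^t[z(x,\theta)+g(\theta)\omega(x)]\rmd\theta-I^{1+\al}[z(\cdot,t)-z(\cdot,\tau)](x)
\]
is constant on $(0,L]$.
\end{enumerate}
A \emph{zero-flux solution} is an element of $\cS(\si,0)$ that is continuous on the closed region.
\end{defi}

By \eqref{volterra}, item 2 says that $W=\int_\tau^tz\rmd\theta$ satisfies $\da W=-\int_\tau^tg+I^1[z(\cdot,t)-z(\cdot,\tau)]$. This is the result of integrating $(\ref{FBP}\text{-}i,ii)$ with flux $g$ over $(0,x)\times(\tau,t)$. The condition is linear in $(z,g)$ and is inherited by smaller regions.

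The next result is an inequality of Kato's type \cite{Ka}. Its proof uses a convexity argument in the spirit of \cite{CC}.

\begin{prop}\label{kato}
Let $z\in\cS(\si,g)$, and suppose that $z(\si(t),t)\le0$ whenever $t>t_0$ and $\si(t)>0$. Then
\[
\int_0^{\si(t_1)}z^+(x,t_1)\rmd x\le\int_0^{\si(t_0)}z^+(x,t_0)\rmd x+\int_{t_0}^{t_1}g^+(t)\rmd t .
\]
In particular \emph{(comparison principle)}, $z\le0$ if also $g\le0$ and $z(\cdot,t_0)\le0$.
\end{prop}
\begin{proof}
Fix $\delta>0$ and a convex $\Phi\in C^2(\mathbb R)$ with $\Phi=0$ on $(-\infty,\delta]$, $0\le\Phi'\le1$ and $\Phi(\xi)\ge\xi-2\delta$. We first show that if $v$ is as in \eqref{volterra} and $v(L)\le\delta$, then
\begin{equation}\label{convex}
\int_0^L\da v\,(\Phi'(v))'\rmd x\ge0 .
\end{equation}
Extend $v$ by $v(0)$ to $x<0$. For $\xi>0$ we have $\xi^{-\al}/\G(1-\al)=c_\al\int_0^\infty(\rho-\xi)_+\rho^{-2-\al}\rmd\rho$ with $c_\al>0$. Hence
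\[
\da v=c_\al\int_0^\infty T_\rho\,\rho^{-2-\al}\rmd\rho,\qquad T_\rho(x)=\int_{x-\rho}^x(\rho-x+y)v'(y)\rmd y .
\]
Here $T_\rho(0)=0$ and $T_\rho'(x)=\rho v'(x)-v(x)+v(x-\rho)$. Integration by parts and the convexity of $\Phi$ give
\begin{align*}
\int_0^LT_\rho\,(\Phi'(v))'\rmd x&=\rho\,\Phi(v(0))+\int_0^L\Phi'(v(x))[v(x)-v(x-\rho)]\rmd x\\
&\ge\rho\,\Phi(v(0))+\int_0^L[\Phi(v(x))-\Phi(v(x-\rho))]\rmd x=\int_{L-\rho}^L\Phi(v)\rmd x\ge0 .
\end{align*}
Fubini's theorem applies because $I^{1-\al}|v'|\le|g|+I^1|\phi|$ is bounded, and \eqref{convex} follows.

The function $t\mapsto\int_0^{\si(t)}z^+\rmd x$ is continuous and vanishes where $\si$ does. It is therefore enough to prove the inequality on a compact subinterval of $(t_0,t_1)$ on which $\si>0$. By uniform continuity, this subinterval splits into finitely many intervals $[\tau,\tau']$ with the following property: there is $L>0$ such that, for $t$ in a neighborhood of $[\tau,\tau']$, we have $L<\si(t)$ and $z(x,t)<\delta$ on $[L,\si(t)]$.

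Let $z_\ve$ and $g_\ve$ be the averages of $z$ and $g$ over $(t,t+\ve)$. Then $z_\ve\in C^1([\tau,\tau'];L^1(0,L))$ and $\da z_\ve=-g_\ve+I^1\p_tz_\ve$. By \eqref{convex},
\[
\frac{d}{dt}\int_0^L\Phi(z_\ve)\rmd x=g_\ve\,\Phi'(z_\ve(0,t))-\int_0^L\da z_\ve\,(\Phi'(z_\ve))_x\rmd x\le g_\ve^+ .
\]
We integrate over $[\tau,\tau']$, let $\ve\to0$, add over the intervals, and finally let $\delta\to0$.
\end{proof}

Given a point $(L,t)$ with $L>0$, we define for $0\le x\le L$ and $\theta\le t$
\begin{equation}\label{psi}
\psi(x,\theta)=t-\theta+\frac{L^{1+\al}-x^{1+\al}}{\G(2+\al)}
\end{equation}
(similar barriers appear in \cite{NR}). This is a zero-flux solution with $\ell_L(\psi(\cdot,t))=L$. It is comparable to $t-\theta+L-x$ when $L$ stays in a compact subset of $(0,\infty)$.

\begin{lemma}\label{modulus}
Let $\si$ be positive and non-decreasing on $[t_0,t]$, $L=\si(t)$, and $0<\rho\le1$. If a zero-flux solution satisfies $|z(\si(\theta),\theta)-z(L,t)|\le N(t-\theta)^\rho$ on $[t_0,t]$, then
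\[
|z(x,\theta)-z(L,t)|\le C(L-x+t-\theta)^\rho
\]
in the whole region. The constant depends only on $\al$, $\rho$, $N$, $\sup|z|$, a lower bound for $t-t_0$, and two-sided bounds for $L$.
\end{lemma}
\begin{proof}
For $x=\si(\theta)$ and for $\theta=t_0$ we have $|z-z(L,t)|\le C\psi^\rho\le C(\delta^\rho+\delta^{\rho-1}\psi)$ for every $\delta>0$. The last function is a zero-flux solution, so it bounds $|z-z(L,t)|$ everywhere. At a given point we choose $\delta=\psi(x,\theta)$.
\end{proof}

\subsection{The problem on the half-line}

The formulas below are close to the resolvent formulas for reflected stable processes in \cite{BKMSS}; see also the fundamental solution of \cite{NRS}. We derive the estimates that we need.

Let $E(\xi)=\sum_{n\ge0}\xi^{n(1+\al)}/\G(1+n(1+\al))$, whose Laplace transform is $p^\al/(p^{1+\al}-1)$. Folding the inversion contour onto the negative axis, as in \cite{GM}, we get for $\re\xi>0$
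\begin{equation}\label{EB}
E(\xi)=\ka e^\xi+B(\xi),\qquad B(\xi)=\int_0^\infty e^{-y\xi}m(y)\rmd y,\qquad m(y)=\frac{\sin\pi\al}{\pi}\,\frac{y^\al}{1+2y^{1+\al}\cos\pi\al+y^{2+2\al}} .
\end{equation}
Since $E(0)=1$ and $E'(0)=0$, we have $B(0)=\beta$ and $B'(0)=-\ka$. The Laplace transform of $B$ at $p=0$ gives $\int_0^\infty B=\ka$. We set
\[
\Theta=E-E'=B-B',\qquad \Psi(\xi)=\int_\xi^\infty\Theta,\qquad \Psi_1(\xi)=\Psi(\xi)-\frac{\xi^{-\al}}{\G(1-\al)} .
\]
Then $\Theta>0$ on $(0,\infty)$, $\Theta(0)=\Psi(0)=1$, and $B,B',\Theta,\Psi$ are bounded by $1$ for $\re\xi>0$. The functions $B,\Theta,\Psi_1$ are the Laplace transforms of $m$, $(1+y)m$ and $(1+y^{-1})m-\frac{\sin\pi\al}\pi y^{\al-1}$, each of which is bounded by $Cy^\al$. Consequently, on every sector $\re\xi\ge c|\xi|$,
\begin{equation}\label{decay}
|B^{(l)}(\xi)|+|\Theta^{(l)}(\xi)|+|\Psi_1^{(l)}(\xi)|\le C_l|\xi|^{-1-\al-l},\qquad l\ge0 .
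\end{equation}
Moreover $\int_0^\infty|\Theta'(\xi x)\xi|\rmd x\le C$ there, because $(1+y)m$ is integrable.

Fix a closed sector $\Sigma=\{\la\ne0:|\arg\la|\le\vartheta_0\}$ with $\frac\pi2<\vartheta_0<\frac{(1+\al)\pi}2$, and write $\mu=\la^\ka$. Then $\re\mu\ge c|\mu|$ on $\Sigma$. For $F$ holomorphic near $\Sigma$, let $\Li F(t)=\frac1{2\pi i}\int e^{\la t}F(\la)\rmd\la$, taken along the boundary of $\Sigma\setminus\{|\la|<1/t\}$. For every real $a$,
\begin{equation}\label{rule}
|F(\la)|\le N|\la|^{-a}\ \text{ on }\Sigma\quad\Longrightarrow\quad|\p_t^i\Li F(t)|\le C_{i,a}N\,t^{a-1-i}.
\end{equation}
When $a>0$, $\Li F$ is the usual inverse Laplace transform.

\begin{lemma}\label{semigroup}
There is a positive analytic semigroup $S(t)$ on $L^1(0,\infty)$ with the following properties.
\begin{enumerate}
\item For $F\in L^1$, the function $S(t)F$ belongs to $\cS(\si,0)$ for every $\si$. Its time derivatives of all orders are continuous for $x\ge0$, $t>0$, and $\|S(t)F\|_\infty\le Ct^{-\ka}\|F\|_1$.
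\item If $F$ is continuous with compact support and $x\ge0$, then $S(t)F(x)\to F(x)$ as $t\to0$. If also $|F(y)|\le a+|y-x|$ for all $y$, then $|\p_t^iS(t)F(x)|\le C_it^{-i}(a+t^\ka)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Define $AV=\phi$ for those $V\in L^1$ of the form $V=c+I^{1+\al}\phi$ with $\phi\in L^1$. The domain of $A$ contains $C_c^\infty(0,\infty)$. Let $G_\mu(\xi)=\ka e^{\mu\xi}$ for $\xi<0$ and $G_\mu(\xi)=-B'(\mu\xi)$ for $\xi>0$, and put
\[
R_\la F(x)=\la^{-\beta}\int_0^\infty\big[G_\mu(x-y)+B(\mu x)e^{-\mu y}\big]F(y)\rmd y .
\]
By \eqref{decay}, $\|R_\la F\|_1\le C|\la|^{-1}\|F\|_1$ and $\|R_\la F\|_\infty\le C|\la|^{-\beta}\|F\|_1$. By \eqref{EB},
\[
R_\la F(x)=cE(\mu x)-\la^{-\beta}\int_0^xE'(\mu(x-y))F(y)\rmd y,\qquad c=\la^{-\beta}\int_0^\infty e^{-\mu y}F(y)\rmd y .
\]
The series for $E$ then shows that $R_\la F=c+I^{1+\al}(\la R_\la F-F)$. The solutions of $V=c+\la I^{1+\al}V$ are $cE(\mu x)$, which are not integrable unless $c=0$. Hence $R_\la=(\la-A)^{-1}$, and $A$ generates the analytic semigroup $S(t)=\Li R_\la$ (see \cite[Chapter 2]{Lu}). It is positive because $R_\la$ is positive for $\la>0$. Item 1 follows from \eqref{rule} and the identity $A\int_\tau^tS(\theta)F\rmd\theta=S(t)F-S(\tau)F$.

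If $|F(y)|\le a+|y-x|$, the bounds $|B'(\xi)|\le C(1+|\xi|)^{-2-\al}$ and $|\xi B(\xi)|\le C$ give $|R_\la F(x)|\le C|\la|^{-1}(a+|\mu|^{-1})$. The estimate in item 2 then follows from \eqref{rule}. Finally, $R_\la1=1/\la$, and for each $\delta>0$ we have $|F(y)-F(x)|\le\delta+C_\delta|y-x|$. The same estimate yields $|S(t)F(x)-F(x)|\le C(\delta+C_\delta t^\ka)$.
\end{proof}

Comparing $\pm z$ with a constant plus $S(t-t_0)|z(\cdot,t_0)|$, we obtain a local maximum principle.

\begin{coro}\label{localmax}
If $\si>0$ and $z\in\cS(\si,0)$, then for $t_0<t\le t_1$ and $0<x\le\si(t)$,
\[
|z(x,t)|\le\sup_{t_0<\theta\le t}|z(\si(\theta),\theta)|+C(t-t_0)^{-\ka}\|z(\cdot,t_0)\|_{L^1(0,\si(t_0))}.
\]
\end{coro}

We now introduce the half-line solution with flux $h$:
\[
U(x,\cdot)=K(x,\cdot)*h,\qquad K(x,\cdot)=\Li\big[\la^{-\beta}\Theta(\mu x)\big].
\]
From \eqref{decay} and \eqref{rule} we get $K(0,t)=t^{\beta-1}/\G(\beta)$ and
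\begin{equation}\label{Kest}
\begin{gathered}
|\p_t^iK|\le Ct^{\beta-1-i},\qquad|\p_t^i\p_x^lK|\le Ct^{\beta-i}x^{-1-\al-l},\\
\|\p_t^iK(\cdot,t)\|_1\le Ct^{-i},\qquad\|K_x(\cdot,t)\|_1\le Ct^{\beta-1}.
\end{gathered}
\end{equation}
Thus $U\in C([0,T);L^1(0,\infty))$, $U(\cdot,0)=0$, and all $\p_x^lU$ are continuous for $x>0$. The map $h\mapsto U$ is continuous from $L^1$ to $C([0,T);L^1)$ and, locally uniformly in $x>0$, to the continuous functions.

\begin{lemma}\label{lemU}
We have $U\in\cS(\si,h)$ for every $\si$, and the following hold.
\begin{enumerate}
\item If $f(t)<\infty$, then $U(\cdot,t)$ is absolutely continuous, $U(0,t)=f(t)$, and
\begin{equation}\label{qU}
-\da U(x,t)=q(x,t):=\frac{f(t)}{\G(1-\al)x^\al}+P(x,t),
\end{equation}
where all $\p_x^lP$ are continuous for $x>0$, $t\ge0$. Moreover, $U(x,t)=-\int_0^tq_x(x,\theta)\rmd\theta$.
\item If $f\in C^r(J)$, then $P$ and $P_x$ are of class $C^{r+\ka/2}$, and $U$ is of class $C^{1+r}$, on $(0,\infty)\times J$.
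\item At every Lebesgue point $t$ of $h$ we have $q(0^+,t)=h(t)$. If $h$ is bounded on $(0,T')$, then $U$ is uniformly $\al$-H\"older in $x$ and $\beta$-H\"older in $t$ on $[0,\infty)\times[0,T']$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the series for $E$, the function $V(x)=\la^{-\beta}\Theta(\mu x)$ satisfies
\[
V=\la^{-\beta}-\omega+\la I^{1+\al}V,\qquad -\da V=\Psi(\mu x),\qquad \la V=-\p_x\Psi(\mu x).
\]
We divide the first identity by $\la$, invert, and convolve with $h$. This gives $\int_0^tU\rmd\theta=\int_0^tf-H(t)\omega+I^{1+\al}U(\cdot,t)$, so $U\in\cS(\si,h)$.

Let $k=\Li[\Psi(\mu x)]$. The other two identities give $k=-\da K$ and $K=-\int_0^tk_x$. By \eqref{Kest} and Fubini's theorem, item 1 holds with $q=k*h$ and
\[
P=k_1*h=k_2*f,\qquad k_1=\Li[\Psi_1(\mu x)],\qquad k_2=\Li[\la^\beta\Psi_1(\mu x)].
\]
Indeed, \eqref{decay} and \eqref{rule} yield
\[
|\p_t^i\p_x^lk_1|\le Ct^{-i}x^{-1-\al-l},\qquad|\p_t^i\p_x^lk_2|\le Ct^{\ka-1-i}x^{-1-\al-l}.
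\]
The first bound gives the continuity of $\p_x^lP$. If $f\in C^r(J)$, the second bound and Lemma \ref{conv} show that every $\p_x^lP(x,\cdot)$ belongs to $C^{r+\ka/2}(J)$, locally uniformly in $x>0$. Together with $U_t=-q_x$, this proves item 2.

Finally, $k(x,t)=x^{-1-\al}k(1,tx^{-1-\al})$. From $|\Psi(\xi)|\le C|\xi|^{-\al}$ and $|\Psi(\xi)-1|\le|\xi|$ we get $|k(1,t)|\le C\min\{t^{\beta-1},t^{-1-\ka}\}$, and $\int_0^\infty k(1,t)\rmd t=\Psi(0)=1$. So $k(x,\cdot)$ is an approximate identity with a decreasing integrable majorant, and $q(x,t)\to h(t)$ at Lebesgue points. If $h$ is bounded, then so is $q$, and $U=f-I^\al q$ is $\al$-H\"older in $x$. The bound in $t$ follows from the first estimate in \eqref{Kest}.
\end{proof}

\section{A solution for integrable data}

\subsection{Uniqueness and stability}

As in \cite[Theorem 1]{RRV}, we write the Stefan condition as a balance of total energy.

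\begin{defi}\label{defsol}
A pair $(u,s)$ is a \emph{solution} to \eqref{FBP} if $s\ge0$ is continuous on $[0,T)$, $s(0)=b$, and:
\begin{enumerate}
\item $u\in\cS(s,h)$ on every interval $[0,t_1]$ with $t_1<T$, and $u(\cdot,0)=u_0$;
\item $u(s(t),t)=0$ whenever $t>0$ and $s(t)>0$;
\item for every $t\in[0,T)$,
\begin{equation}\label{energy}
s(t)+\int_0^{s(t)}u(x,t)\rmd x=b+\int_0^bu_0(x)\rmd x+H(t).
\end{equation}
\end{enumerate}
We extend $u$ by zero to $x>s(t)$.
\end{defi}

Proposition \ref{kato} applied to $-u$ shows that $u\ge0$. Applied to $u$, and combined with \eqref{energy}, it shows that $s$ is non-decreasing. Put $t_*=0$ if $b>0$, and $t_*=\sup\{t\in[0,T):H(t)=0\}$ if $b=0$. By \eqref{energy}, $s>0$ on $(t_*,T)$, and $s=0$ on $[0,t_*]\cap[0,T)$ when $b=0$.

\begin{theo}\label{contraction}
Let $(u_i,s_i)$, $i=1,2$, be solutions for data $(b_i,u_{0,i},h_i)$ satisfying \eqref{data}, and let
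\[
\mathcal D(t)=\int_0^\infty(u_1-u_2)^+(x,t)\rmd x+(s_1(t)-s_2(t))^+ .
\]
Then $\mathcal D(t)\le\mathcal D(0)+\int_0^t(h_1-h_2)^+$ for $0\le t<T$. In particular, solutions depend monotonically on the data, there is at most one solution, and
\begin{equation}\label{stab}
\|u_1(\cdot,t)-u_2(\cdot,t)\|_1+|s_1(t)-s_2(t)|\le|b_1-b_2|+\|u_{0,1}-u_{0,2}\|_1+\int_0^t|h_1-h_2| .
\end{equation}
\end{theo}
\begin{proof}
Suppose first that $s_1\le s_2$ on $[\tau,\tau']$. Then $u_1-u_2\in\cS(s_1,h_1-h_2)$, and $u_1-u_2\le0$ for $x\ge s_1$. Proposition \ref{kato} gives
\begin{equation}\label{piece}
\mathcal D(\tau')-\mathcal D(\tau)\le\int_\tau^{\tau'}(h_1-h_2)^+ .
\end{equation}
Suppose next that $s_2\le s_1$ on $[\tau,\tau']$, and define $\widetilde{\mathcal D}$ by exchanging the indices. The increment of $\widetilde{\mathcal D}$ is at most $\int_\tau^{\tau'}(h_2-h_1)^+$. By \eqref{energy}, the increment of $\mathcal D-\widetilde{\mathcal D}$ is $\int_\tau^{\tau'}(h_1-h_2)$. So \eqref{piece} holds again.

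The two boundaries might cross infinitely often, and we avoid this by a shift in time. Fix $t<T'<T$, and for $0\le\theta\le t$ let
\[
\pi(\theta)=\min\big\{T',\ \inf\{\tau\ge0:s_2(\tau)\ge s_1(\theta)\}\big\}.
\]
For $0<\ve<T'-t$, the inequality $s_2(\theta+\ve)<s_1(\theta)$ is equivalent to $\pi(\theta)-\theta>\ve$. The function $\pi$ is non-decreasing, so $\pi(\theta)-\theta$ has bounded variation. By the coarea formula \cite[Theorem 3.40]{AFP}, for almost every $\ve$ the set $\{\theta:\pi(\theta)-\theta>\ve\}$ is, up to a null set, a finite union of intervals.

For such $\ve$, continuity shows that $[0,t]$ is a finite union of closed intervals on each of which $s_1-s_2(\cdot+\ve)$ is either non-negative or non-positive. The shifted pair $(u_2(\cdot,\cdot+\ve),s_2(\cdot+\ve))$ is a solution with flux $h_2(\cdot+\ve)$. We apply \eqref{piece} to it and to $(u_1,s_1)$ on each interval, add, and let $\ve\to0$. Translations are continuous in $L^1$, so the claim follows.
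\end{proof}

\subsection{An estimate near the free boundary}

For a solution $(u,s)$ we set
\[
z=U-u .
\]
Then $z\in\cS(s,0)$ and $z(s(t),t)=U(s(t),t)$.

\begin{lemma}\label{nearfb}
Let $t_*<t_0<t_0'\le t\le t_1<T$, $L=s(t)$ and $0<\eta\le L/2$. Then
\begin{equation}\label{bdry}
u(L-\eta,t)\le C\eta+C\int_0^t(t-\tau)^\beta\min\{1,\eta(t-\tau)^{-\ka}\}h(\tau)\rmd\tau\le C\eta^\al .
\end{equation}
The constants depend only on $\al,t_0,t_0',t_1$, a lower bound for $s(t_0)$, and an upper bound for $b+\|u_0\|_1+H(t_1)$.
\end{lemma}
\begin{proof}
Let $t_0''=(t_0+t_0')/2$. By \eqref{Kest}, \eqref{energy} and Corollary \ref{localmax}, $|z|\le C$ in the liquid for times in $[t_0'',t_1]$. For $\la>0$, $x\le L$ and $\theta\le t$, consider the zero-flux solution
\[
\psi_\la(x,\theta)=1-e^{\la(\theta-t)}\frac{E(\la^\ka x)}{E(\la^\ka L)} .
\]
Since $\Theta>0$, we have $0\le E'\le E$ on $(0,\infty)$. Hence
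\[
1-e^{\la(\theta-t)}\le\psi_\la(x,\theta)\le1,\qquad\psi_\la(L-\eta,t)\le\min\{1,\la^\ka\eta\}.
\]
Extend $K$ by zero to negative times. By \eqref{Kest}, for $\tau<t$ and $\theta\le t$,
\[
|K(L,\theta-\tau)-K(L,t-\tau)|\le C(t-\tau)^\beta\min\Big\{1,\frac{t-\theta}{t-\tau}\Big\}\le C(t-\tau)^\beta\psi_{1/(t-\tau)}(x,\theta).
\]
Also $|U(s(\theta),\theta)-U(L,\theta)|\le C(L-s(\theta))$ for $t_0''\le\theta\le t$. Therefore, with $\psi$ as in \eqref{psi},
\[
|z(x,\theta)-U(L,t)|\le C\psi(x,\theta)+C\int_0^t(t-\tau)^\beta\psi_{1/(t-\tau)}(x,\theta)h(\tau)\rmd\tau
\]
for $x=s(\theta)$. The same bound holds for $\theta=t_0''$, where $\psi\ge t_0'-t_0''$. The right-hand side is a zero-flux solution, so the bound holds in the whole region. Evaluating it at $(L-\eta,t)$ and using $|U(L-\eta,t)-U(L,t)|\le C\eta$, we obtain the first inequality in \eqref{bdry}. The second follows from $\min\{1,\xi\}\le\xi^\al$ and $\al\ka=\beta$.
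\end{proof}

\subsection{Existence of a solution to the FBP}

We recall the part of \cite[Theorems 1 and 6--8]{RRV} that we need.

\begin{prop}[\cite{RRV}]\label{RRVthm}
Let $b>0$, $T<\infty$ and $0\le h\in W^{1,\infty}(0,T)$. Let $u_0\in C_c^\infty(0,b)$ satisfy $0\le u_0\le\|h\|_\infty(\omega(b)-\omega)$. Then there are a non-decreasing Lipschitz function $s$ and a function $u$, continuous on $\{0\le x\le s(t),\,0\le t\le T\}$, with the following properties. For $t>0$ the function $u(\cdot,t)$ is absolutely continuous. The derivative $u_t$ is continuous inside the region, and $\|u_t(\cdot,t)\|_{L^2(0,s(t))}$ is locally bounded on $(0,T]$. Conditions $(\ref{FBP}\text{-}i)$--$(\ref{FBP}\text{-}iv)$ and \eqref{energy} hold, and $(\ref{FBP}\text{-}v)$ holds for a.e.\ $t$.
\end{prop}

By \eqref{volterra}, such a pair satisfies $u=u(0,t)-h(t)\omega+I^{1+\al}u_t$. Integrating in time, we see that it is a solution in the sense of Definition \ref{defsol}. The same formula shows that $u(\cdot,t)$ is H\"older continuous near $s(t)$ with an exponent greater than $\al$. Hence $\dot s(t)=\ell_{s(t)}(u(\cdot,t))$ a.e.

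\begin{theo}\label{existence}
Under assumption \eqref{data}, problem \eqref{FBP} has exactly one solution $(u,s)$. The function $z=U-u$ is continuous on $[0,\infty)\times(t_*,T)$, and $s$ is locally absolutely continuous on $[0,T)$. With $u(0,t)=f(t)-z(0,t)$, we have for a.e.\ $t>t_*$
\begin{equation}\label{speed}
\dot s(t)=\ell_{s(t)}(u(\cdot,t))=\frac{f(t)}{\G(1-\al)s(t)^\al}+Y(t),
\end{equation}
where
\[
Y(t)=\frac1{\G(1-\al)}\Big[-\frac{z(0,t)}{s(t)^\al}+\al\int_0^{s(t)}\frac{u(y,t)}{(s(t)-y)^{1+\al}}\rmd y\Big]
\]
is continuous on $(t_*,T)$.
\end{theo}
\begin{proof}
By Theorem \ref{contraction}, it is enough to construct a solution when $T<\infty$ and $h\in L^1(0,T)$. Let $b_n=b+1/n$. Choose $0\le u_{0,n}\in C_c^\infty(0,b_n)$ and Lipschitz functions $h_n\ge0$ converging in $L^1$ to $u_0$ and $h$. After adding to $h_n$ a tall bump of small integral, we may assume that $u_{0,n}\le\|h_n\|_\infty(\omega(b_n)-\omega)$. Let $(u_n,s_n)$ be given by Proposition \ref{RRVthm}, and let $U_n,z_n,f_n,Y_n$ be the associated functions. Each $z_n$ is continuous up to $x=0$, because $h_n$ is bounded.

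By \eqref{stab}, $s_n\to s$ uniformly and $u_n\to u$ in $C([0,T);L^1)$. The limit vanishes for $x>s(t)$ and satisfies \eqref{energy}, so $s>0$ on $(t_*,T)$. Hence Lemma \ref{nearfb} holds uniformly for large $n$ on compact subintervals of $(t_*,T)$.

On such a subinterval, let $\si=\min\{s_n,s_j\}$. For $x\ge\si(t)$, estimate \eqref{bdry} gives
\[
|z_n-z_j|\le|U_n-U_j|+C|s_n-s_j|^\al,
\]
which tends to zero uniformly as $n,j\to\infty$. Furthermore, $z_n-z_j\in\cS(\si,0)$, and its $L^1$ norm tends to zero. By Corollary \ref{localmax}, $z_n$ converges to $z=U-u$ uniformly in $x\ge0$ and locally uniformly in $t\in(t_*,T)$. Thus $z$ is continuous, $u(s(t),t)=0$, and the conditions of Definition \ref{defS} pass to the limit. So $(u,s)$ is a solution.

We turn to \eqref{speed}. Integrating \eqref{bdry} and substituting $\eta=(t-\tau)^\ka\xi$, we find for small $\delta$
\[
\int_0^\delta\frac{u_n(s_n(t)-\eta,t)}{\eta^{1+\al}}\rmd\eta\le C\delta^{1-\al}+C\int_0^t\min\big\{1,\delta(t-\tau)^{-\ka}\big\}^{1-\al}h_n(\tau)\rmd\tau .
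\]
The functions $h_n$ are equi-integrable, so the right-hand side tends to zero as $\delta\to0$, uniformly in $n$ and $t$. If the kernel $(s_n-y)^{-1-\al}$ in $Y_n$ is replaced by $\max\{s_n-y,\delta\}^{-1-\al}$, we obtain continuous functions of $t$ that converge locally uniformly as $n\to\infty$. Hence $Y_n\to Y$ locally uniformly on $(t_*,T)$, and $Y$ is continuous.

Since $f_n\to f$ in $L^1$, we may pass to the limit in the integrated form of \eqref{speed} for $s_n$. Thus $s$ is locally absolutely continuous on $(t_*,T)$ and satisfies \eqref{speed}. It is also continuous and monotone on $[0,T)$ and constant on $[0,t_*]$, so it is locally absolutely continuous on $[0,T)$.
\end{proof}

\begin{coro}\label{limit}
\begin{enumerate}
\item Let $(u^b,s^b)$ be the solution with data $(b,0,h)$. Then
\[
\|u^b(\cdot,t)-u^0(\cdot,t)\|_1+|s^b(t)-s^0(t)|\le b .
\]
In particular, the limit solution constructed in \cite{RRV} is $(u^0,s^0)$, and no subsequence is needed.
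\item The solution with $b=0$ and flux $h_0t^{-\beta}$ is self-similar, with free boundary $\eta_0t^\ka$ for some $\eta_0=\eta_0(h_0)$. Every solution satisfies
\[
|s(t)-\eta_0t^\ka|\le b+\|u_0\|_1+\int_0^t|h(\tau)-h_0\tau^{-\beta}|\rmd\tau .
\]
So if $T=\infty$ and $t^\beta h(t)\to h_0$ as $t\to\infty$, then $s(t)/t^\ka\to\eta_0$.
\end{enumerate}
\end{coro}
\begin{proof}
Both inequalities are instances of \eqref{stab}. For $\la>0$, the pair $(u(\la x,\la^{1+\al}t),\,s(\la^{1+\al}t)/\la)$ is a solution with flux $\la^\al h(\la^{1+\al}t)$. This flux equals $h$ when $h=h_0t^{-\beta}$, so self-similarity follows from uniqueness.
\end{proof}

\section{Regularity of the solution}

\subsection{Regularity of zero-flux solutions to the MBP}

In this subsection $\si$ is continuous, positive and non-decreasing on an open interval $J$, and $z$ is a zero-flux solution over every compact subinterval of $J$. We write
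\[
d(t)=z(\si(t),t),\qquad\Omega_J=\{(x,t):0<x\le\si(t),\ t\in J\}.
\]
If $z_t$ is continuous up to $x=0$, then it is again a zero-flux solution, being a locally uniform limit of difference quotients. In that case Definition \ref{defS} gives
\begin{equation}\label{zform}
z=z(0,t)+I^{1+\al}z_t,\qquad z_x=I^\al z_t,\qquad\da z=I^1z_t .
\end{equation}
If the time derivatives of all orders are continuous, iteration yields, for every $l\ge0$,
\begin{equation}\label{iterate}
z=\sum_{n=0}^l\p_t^nz(0,t)\frac{x^{n(1+\al)}}{\G(1+n(1+\al))}+I^{l(1+\al)}\big[\p_t^lz-\p_t^lz(0,t)\big].
\end{equation}

\begin{lemma}\label{interior}
\begin{enumerate}
\item All time derivatives of $z$ exist and are continuous for $0\le x<\si(t)$, and $z$ is of class $C^\infty$ for $0<x<\si(t)$.
\item Let $L=\si(t)$ and $0<\rho\le1$. Suppose that for $t_0\le\theta\le t$ and $0\le x\le\si(\theta)$,
\[
L-\si(\theta)\le N(t-\theta),\qquad|z(x,\theta)-d(t)|\le N(L-x+t-\theta)^\rho .
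\]
Then $|z_t(L-\eta,t)|\le C\eta^{\rho-1-\al}$ for $0<\eta\le\eta_1$. The constants $C$ and $\eta_1$ depend only on $\al$, $N$ and lower bounds for $L$ and $t-t_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a zero-flux solution $w$ on a rectangle $[0,X]\times[0,\vartheta]$. Extend $w(\cdot,0)$ to a continuous function $F$ that is linear on $[X,X+1]$ and zero for $x\ge X+1$, and let $w_1=S(t)F$. By Lemma \ref{semigroup}, $e(t)=w(X,t)-w_1(X,t)$ is continuous and $e(0)=0$. Extend $e$ to a continuous function supported in $[0,\vartheta+1]$ with the same supremum norm, and let $\hat e$ be its Laplace transform.

By \eqref{EB}, if $\la_0$ is large enough in terms of $\al$ and a lower bound for $X$, then
\[
|E(\mu x)/E(\mu X)|\le Ce^{-c(X-x)|\la|^\ka}\qquad\text{for }\re\la\ge\la_0,\ 0\le x\le X .
\]
We claim that for $x<X$
\begin{equation}\label{poisson}
w(x,t)=w_1(x,t)+\frac1{2\pi i}\int_{\re\la=\la_0}e^{\la t}\hat e(\la)\frac{E(\mu x)}{E(\mu X)}\rmd\la .
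\end{equation}
If $e$ is replaced by a function in $C_c^\infty(0,\infty)$, the last term is a zero-flux solution with these values at $x=X$. It vanishes at $t=0$, as we see by letting $\la_0\to\infty$. Approximating $e$ uniformly and using the comparison principle, we obtain \eqref{poisson}. The integral may be differentiated in $t$ any number of times for $x<X$. Together with Lemma \ref{semigroup} and \eqref{iterate}, this proves item 1.

Now let $\vartheta=1$, $X\ge1$ and $|w|\le1+X-x$. Then $|F(y)|\le1+|X-y|$, so Lemma \ref{semigroup} gives $|e|\le C$ and $|\p_tw_1(X-1,1)|\le C$. By \eqref{poisson},
\begin{equation}\label{unit}
|w_t(X-1,1)|\le C(\al).
\end{equation}
To prove item 2, put $\delta=\eta/2$. For small $\eta$ the rectangle $[0,L-\delta]\times[t-\delta^{1+\al},t]$ lies in the region, because $N\delta^{1+\al}\le\delta$. The function
\[
w(x,\theta)=\delta^{-\rho}\big[z(\delta x,\,t-\delta^{1+\al}(1-\theta))-d(t)\big]
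\]
is a zero-flux solution on $[0,X]\times[0,1]$ with $X=L/\delta-1$, and $|w|\le C(1+X-x)$. The claim follows from \eqref{unit}.
\end{proof}

We write $z\in C^r_t$ if the time derivatives of order at most $\lfloor r\rfloor$ are continuous on $\{0\le x\le\si(t),\,t\in J\}$ and, for non-integer $r$, the last one is locally H\"older in $t$ with exponent $r-\lfloor r\rfloor$, uniformly in $x$. On $x=\si(t)$ the derivatives are taken from the right.

\begin{lemma}\label{space}
Let $\si\in C^1(J)$, $r\ge1$ and $z\in C^r_t$. Then $z\in C^r(\Omega_J)$. Moreover, $z_x\in C^\rho(\Omega_J)$ for $\rho<r-\ka$, and $\da z\in C^\rho(\Omega_J)$ for $\rho<r-\beta$.
\end{lemma}
\begin{proof}
We begin with an estimate at a fixed time. If $w=w(0)+I^{1+\al}\phi$ on $[0,L]$, with $|w|\le N$ and $|\phi|\le N\Lambda$, then
\begin{equation}\label{landau}
|w_x|\le CN\Lambda^\ka,\qquad|\da w|\le CN\Lambda^\beta,\qquad C=C(\al).
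\end{equation}
Indeed, extend $w-w(0)$ and $\phi$ by zero to $x<0$. Take $\vf\in C_c^\infty(0,1)$ with integral one, put $\vf_\delta(x)=\delta^{-1}\vf(x/\delta)$, and convolve in $x$. The function $w_x=I^\al\phi$ has $\al$-H\"older seminorm at most $CN\Lambda$, and $|w_x*\vf_\delta|\le CN/\delta$. The function $\da w=I^1\phi$ has Lipschitz constant at most $N\Lambda$, and
\[
|\da w*\vf_\delta|=|(w-w(0))*I^{1-\al}\vf_\delta'|\le CN\delta^{-\al},
\]
because $I^{1-\al}\vf'\in L^1(0,\infty)$. The choice $\delta=\Lambda^{-\ka}$ gives \eqref{landau}.

Now choose $\vf$ so that, in addition, its moments of orders $1,\dots,\lfloor r\rfloor$ vanish. On a compact subinterval of $J$, and with $\ve_0$ small, set
\[
z^j(x,t)=\int_0^1\vf(\theta)z(x,t+2^{-j}\ve_0\theta)\rmd\theta,\qquad w_0=z^0,\qquad w_j=z^j-z^{j-1}.
\]
Since $\si$ is non-decreasing, the $w_j$ are zero-flux solutions in the same region. They are smooth in $t$, and $z=\sum_jw_j$. Taylor's formula and \eqref{landau} give, for all $i\ge0$,
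\begin{equation}\label{dyadic}
|\p_t^iw_j|\le C_i2^{j(i-r)},\qquad|\p_t^i\p_xw_j|\le C_i2^{j(i+\ka-r)},\qquad|\p_t^i\da w_j|\le C_i2^{j(i+\beta-r)}.
\end{equation}
Apply $\p_x^l\p_x$ or $\p_x^l\da$ to formula \eqref{iterate} for $w_j$. The last term becomes $I^{l\al}\p_t^l\p_xw_j$ or $I^{l\al}\p_t^l\da w_j$, and the other terms contain at most $l$ time derivatives of $w_j(0,t)$. Hence, away from $x=0$, the estimates \eqref{dyadic} remain true with $\p_t^i$ replaced by any mixed derivative of order $i$.

A series whose $j$-th term has derivatives of order $i$ bounded by $C_i2^{j(i-a)}$, for all $i$, belongs to $C^\rho$ for $\rho<a$, and to $C^a$ if $a$ is not an integer. (Any two points of $\Omega_J$ are joined in $\Omega_J$ by a segment in $t$ and a segment in $x$.) This proves the lemma, except for the claim $z\in C^r(\Omega_J)$ with integer $r$. In that case the pure time derivatives are continuous by hypothesis. The other derivatives are derivatives of $z_x$ of order at most $r-1<r-\ka$.
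\end{proof}

\begin{prop}\label{schauder}
Let $r>0$. If $\si\in C^{\max\{1,r\}}(J)$ and $d\in C^r(J)$, then $z\in C^r_t$.
\end{prop}
\begin{proof}
All estimates are local in $J$.

\textsl{Case 1: $0<r<1$.} The following argument also applies to $r=1$, and then shows that $z$ is Lipschitz in $t$. By Lemmas \ref{modulus} and \ref{interior},
\[
|z(x,\theta)-d(t)|\le C(\si(t)-x+t-\theta)^r\quad(\theta\le t),\qquad|z_t(\si(t)-\eta,t)|\le C\eta^{r-1-\al}.
\]
Let $\Delta_\ve z=z(\cdot,\cdot+\ve)-z$, which is a zero-flux solution. At $x=\si(t)-\eta$ we obtain
\[
|\Delta_\ve z|\le C\min\{(\eta+\ve)^r,\ \ve\eta^{r-1-\al}\}.
\]
Thus $|\Delta_\ve z|\le C\ve^r$ on the moving boundary. Using the first bound for $\eta\le\ve^\ka$ and the second for $\eta>\ve^\ka$, we also get $|\Delta_\ve z|\le C\ve^r\eta^{-\al r}$. Hence $\|\Delta_\ve z(\cdot,t)\|_1\le C\ve^r$, and Corollary \ref{localmax} gives $|\Delta_\ve z|\le C\ve^r$ everywhere.

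\textsl{Case 2: $r=1$.} By the above, $z_t$ is bounded. So $z_x=I^\al z_t$ is uniformly H\"older in $x$, and it extends continuously to $x=\si(t)$. Therefore
\[
\frac{\Delta_\ve z(\si(t),t)}\ve=\frac{d(t+\ve)-d(t)}\ve-\frac1\ve\int_{\si(t)}^{\si(t+\ve)}z_x(y,t+\ve)\rmd y
\]
converges locally uniformly to
\begin{equation}\label{d1}
d_1(t)=d'(t)-\dot\si(t)z_x(\si(t),t).
\end{equation}
At a fixed time, $\Delta_\ve z/\ve\to z_t$ in $L^1$ by dominated convergence. Corollary \ref{localmax}, applied to the difference of two quotients, shows that the quotients converge locally uniformly on the closed region. So $z\in C^1_t$, and $z_t$ is a zero-flux solution with boundary values $d_1$.

\textsl{Case 3: $r>1$.} We use induction on $\lceil r\rceil$. Suppose that $z\in C^{r'}_t$ with $1\le r'<r$; by Case 2 this holds for $r'=1$. By Lemma \ref{space} and \eqref{d1}, $d_1\in C^a(J)$ with $a=\min\{r-1,\ r'-1+\beta/2\}>0$. The induction hypothesis, applied to $z_t$, gives $z\in C_t^{1+a}$. After finitely many repetitions we reach $z\in C^r_t$.
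\end{proof}

\subsection{The pointwise form of the Stefan problem}

From now on $(u,s)$ is the solution given by Theorem \ref{existence}. The previous subsection applies to $z=U-u$ with $\si=s$ and $d(t)=U(s(t),t)$.

\begin{theo}\label{pointwise}
Assume \eqref{data}. Then $u-U$ is of class $C^\infty$ in $\{0<x<s(t),\ t_*<t<T\}$. Let $t>t_*$ be a Lebesgue point of both $h$ and $f$, as almost every $t$ is. Then $u(\cdot,t)\in AC[0,s(t)]$, equation $(\ref{FBP}\text{-}i)$ holds for every $x\in(0,s(t))$, and $(\ref{FBP}\text{-}ii)$ and $(\ref{FBP}\text{-}v)$ hold at $t$. Moreover,
\begin{equation}\label{expansion}
u(x,t)=u(0,t)-h(t)\omega(x)+o(x^\al)\qquad\text{as }x\to0 .
\end{equation}
\end{theo}
\begin{proof}
The first statement is contained in Lemma \ref{interior}. Let $L=s(t)$, and note that $f(t)<\infty$. By Lemma \ref{lemU} and \eqref{zform},
\[
-\da u=q+I^1z_t,\qquad u_t=-q_x-z_t\qquad\text{for }0<x<L .
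\]
This gives $(\ref{FBP}\text{-}i)$ and $(\ref{FBP}\text{-}ii)$. The expansion \eqref{expansion} follows from $u=u(0,t)+I^\al\da u$.

For $\theta<t$ near $t$ we have $\int_\theta^tf\le N(t-\theta)$. By \eqref{speed} and Lemma \ref{lemU}, it follows that $L-s(\theta)$ and $|d(t)-d(\theta)|$ are $O(t-\theta)$. Lemmas \ref{modulus} and \ref{interior} with $\rho=1$ give $|z_t(L-\eta,t)|\le C\eta^{-\al}$. Then \eqref{zform} yields $|z_x(L-\eta,t)|\le C(1+|\log\eta|)$. So $u(\cdot,t)$ is absolutely continuous on $[0,L]$ and H\"older near $L$ with every exponent less than one. By \eqref{marchaud}, $-\da u(x,t)\to\ell_L(u(\cdot,t))$ as $x\to L$. This limit equals $\dot s(t)$, since \eqref{speed} holds at Lebesgue points of $f$.
\end{proof}

\subsection{Optimal regularity of the free boundary}

\begin{theo}\label{regularity}
Assume \eqref{data}. Let $J\subset(t_*,T)$ be an open interval and $0\le r\le\infty$. The following statements are equivalent:
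\begin{enumerate}
\item[$(a)$] $f\in C^r(J)$;
\item[$(b)$] $s\in C^{1+r}(J)$;
\item[$(c)$] $u\in C^{1+r}(\{0<x\le s(t),\ t\in J\})$;
\item[$(d)$] $u_t$ exists and is of class $C^r$ in the open set $\{0<x<s(t),\ t\in J\}$.
\end{enumerate}
When they hold, $\da u$ is continuous for $0<x\le s(t)$, $t\in J$, and $(\ref{FBP}\text{-}i)$ and $(\ref{FBP}\text{-}v)$ are satisfied at every $t\in J$.
\end{theo}
\begin{proof}
It is enough to consider finite $r$. We first prove that for every $a\ge0$
\begin{equation}\label{gain}
f\in C^a(J),\ \ s\in C^{1+a}(J)\quad\Longrightarrow\quad u\in C^{1+a}(\Omega_J),\ \ Y\in C^{a+\ka/2}(J).
\end{equation}
By Lemma \ref{lemU}, $U$ is of class $C^{1+a}$ for $x>0$, so $d\in C^{1+a}(J)$. Proposition \ref{schauder} gives $z\in C_t^{1+a}$. By Lemma \ref{space}, $z\in C^{1+a}(\Omega_J)$ and $\da z\in C^{a+\ka/2}(\Omega_J)$, because $1+a-\beta=a+\ka$. Hence $u\in C^{1+a}(\Omega_J)$ and $\ell_{s(t)}(u(\cdot,t))=-\da u(s(t),t)$. Comparing \eqref{speed} with \eqref{qU}, we find
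\[
Y(t)=P(s(t),t)+\da z(s(t),t),
\]
and both terms belong to $C^{a+\ka/2}(J)$. This proves \eqref{gain}. With $a=0$, these formulas and \eqref{zform} also give the last assertion of the theorem, once the equivalences are known.

Since $Y$ is continuous, \eqref{speed} shows that $(a)$ and $(b)$ are equivalent for $r=0$. Now assume that one of $(a)$, $(b)$ holds for a given $r$, and that both hold for some $a\le r$. By \eqref{gain} and \eqref{speed}, both hold for $\min\{r,a+\ka/2\}$. Starting from $a=0$, we reach $r$ in finitely many steps. So $(a)$ and $(b)$ are equivalent. They imply $(c)$ by \eqref{gain}, and $(c)$ implies $(d)$.

Finally, assume $(d)$. Fix $x>0$ and an open interval $J'\subset J$ on which $s>x$. By Lemma \ref{interior}, $U_t(x,\cdot)=u_t(x,\cdot)+z_t(x,\cdot)\in C^r(J')$. By Lemma \ref{lemU},
\[
\frac{\al f(t)}{\G(1-\al)x^{1+\al}}=U_t(x,t)+P_x(x,t)\qquad\text{a.e. in }J'.
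\]
As $P_x$ is continuous, so is $f$. If $f\in C^a(J')$, then $P_x(x,\cdot)\in C^{a+\ka/2}(J')$, and hence $f\in C^{\min\{r,a+\ka/2\}}(J')$. Iterating, we obtain $(a)$.
\end{proof}

The case $r=0$ says that the solution is classical exactly when $f$ is continuous. We now express the result in terms of $h$.

\begin{coro}\label{corh}
Let $J\subset(t_*,T)$ be an open interval.
\begin{enumerate}
\item If $h\in L^p_{loc}(J)$ with $1/\beta<p\le\infty$, then $s\in C^{1+\beta-1/p}(J)$. For $p=1/\beta$ the free boundary need not be of class $C^1$.
\item Let $\gamma>0$, with neither $\gamma$ nor $\gamma+\beta$ an integer. Then $s\in C^{1+\beta+\gamma}(J)$ if and only if $h\in C^\gamma(J)$. In particular, $s\in C^\infty(J)$ if and only if $h\in C^\infty(J)$.
\item If $h$ is locally Lipschitz on $J$, then $s\in C^{2+\beta}(J)$ and $u\in C^{2+\beta}(\Omega_J)$. The exponent cannot be increased.
\end{enumerate}
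\end{coro}
\begin{proof}
In item 1, $f\in C^{\beta-1/p}(J)$ by the Hardy--Littlewood theorem \cite[Section 3]{SKM}. For the counterexample, let $h(t)=(t_0-t)^{-\beta}/|\log(t_0-t)|$ on a short interval to the left of $t_0\in J$, and $h=1$ elsewhere. Then $h\in L^{1/\beta}_{loc}$ and $f(t_0)=\infty$.

Item 2 follows from Lemma \ref{conv}, applied to \eqref{deff} and to $H=f*t^{\ka-1}/\G(\ka)$. In item 3 we localize and apply Lemma \ref{conv} to $h'$, which gives $f\in C^{1+\beta}(J)$. For $h=1+(t-t_0)_+$, the function $f$ differs near $t_0$ from $(t-t_0)_+^{1+\beta}/\G(2+\beta)$ by a smooth function, so the exponent is sharp.
\end{proof}

\section{The initial time in the $b=0$ case}

When $b=0$ the liquid region starts from a point, and the estimates of Section 4 degenerate there. We use barriers whose constants are explicit in $L$.

\begin{lemma}\label{fluxbar}
Let $\si$ be continuous on $[t_0,t]$, with $\si(t_0)=0$, $0\le\si\le L$ and $\si(t)=L>0$. Let $w\in\cS(\si,g)$, with $w(\cdot,t)\in C[0,L]$, and suppose that
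\[
|g(\theta)|\le a_0+a_1(t-\theta),\qquad|w(\si(\theta),\theta)|\le a_2(t-\theta).
\]
Then, with $\psi$ as in \eqref{psi},
\[
|w(x,t)|\le a_0(\omega(L)-\omega(x))+(a_1\omega(L)+a_2)\psi(x,t),\qquad|\ell_L(w(\cdot,t))|\le a_0+(a_1\omega(L)+a_2)L .
\]
\end{lemma}
\begin{proof}
Let $v=\omega(L)-\omega$, which is a stationary solution with flux $1$. The function
\[
\psi_*(x,\theta)=(t-\theta)v(x)+I^{1+\al}v(L)-I^{1+\al}v(x)
\]
is a non-negative solution with flux $t-\theta$. Since $0\le v\le\omega(L)$, it satisfies $\psi_*(\cdot,t)\le\omega(L)\psi(\cdot,t)$. We compare $\pm w$ with $a_0v+a_1\psi_*+a_2\psi$ and then apply the positive functional $\ell_L$.
\end{proof}

\begin{theo}\label{corner}
Let $b=0$.
\begin{enumerate}
\item If $h\in L^\infty_{loc}[0,T)$, then for each $T'<T$ the function $s$ is Lipschitz on $[0,T']$, and
\[
|u(x,t)-u(x',t')|\le C(|x-x'|^\al+|t-t'|^\beta)\qquad\text{on }[0,\infty)\times[0,T'].
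\]
\item If $h\in C^\gamma([0,T))$ with $0\le\gamma\le\al$, then $s\in C^{1+\gamma}([0,T))$ and $\dot s(0)=h(0)$.
\item If $h\equiv h_0>0$, then
\[
s(t)=h_0t-\frac{\al h_0^{2+\al}}{\G(2+\al)}\,t^{1+\al}+O(t^{1+2\al})\qquad\text{as }t\to0 .
\]
\end{enumerate}
\end{theo}
\begin{proof}
We may assume that $t_*<T$. Both $h$ and $s$ vanish before $t_*$, so after a translation in time we may assume that $t_*=0$. We work on a compact time interval slightly longer than $[0,T']$, on which $h\le M$.

As in \cite{RRV}, comparison on $[0,t]$ with the stationary solution $M(\omega(s(t))-\omega)$ gives
\begin{equation}\label{upper}
0\le u(x,t)\le M(\omega(s(t))-\omega(x)),\qquad0\le\dot s(t)\le M .
\end{equation}
Here $s\in C^1(0,T)$ and \eqref{speed} holds for every $t>0$, because $f$ is continuous.

\textsl{Proof of item 1.} By Lemma \ref{lemU}, $U$ satisfies the stated estimate. On $x=s(t)$ we have $\Delta_\ve z=\Delta_\ve U-u(s(t),t+\ve)$, which is $O(\ve^\beta)$ by \eqref{upper}. Since $s(0)=0$, the comparison principle gives $|\Delta_\ve z|\le C\ve^\beta$ throughout the liquid. The construction in Lemma \ref{space} then yields \eqref{dyadic} with $r=\beta$. The constants are uniform, because the constant in \eqref{landau} does not depend on $L$. Hence
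\[
|z(x,t)-z(x',t)|\le C\sum_{j\ge0}\min\{2^{-j\beta},\,2^{j(\ka-\beta)}|x-x'|\}\le C|x-x'|^\al .
\]
This proves the estimate in the liquid, and \eqref{upper} extends it across the free boundary.

\textsl{Proof of items 2 and 3.} Let $\varpi$ be the modulus of continuity of $h$, so that $\varpi(a\ve)\le(1+a)\varpi(\ve)$. We shall use the elementary inequality
\begin{equation}\label{elem}
|\omega(y)-\omega(y')|\le C\max\{y,y'\}^{\al-1}|y-y'| .
\end{equation}

\textsl{Step 1: a pointwise estimate.} Fix $t>0$, put $L=s(t)$, and let $w=u-h(t)(\omega(L)-\omega)$. Its flux is $h(\theta)-h(t)$. By \eqref{upper} and \eqref{elem}, Lemma \ref{fluxbar} applies with $\si=s$ and
\[
a_0=\varpi(L^{1+\al}),\qquad a_1=a_0L^{-1-\al},\qquad a_2=CL^{\al-1}.
\]
Therefore
\begin{equation}\label{first}
|\dot s(t)-h(t)|\le C\big(\varpi(s(t)^{1+\al})+s(t)^\al\big).
\end{equation}
In particular $s\in C^1([0,T))$ and $\dot s(0)=h(0)$, which is the case $\gamma=0$.

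If $h\equiv h_0$, the lemma also gives $|w(\cdot,t)|\le CL^{2\al}$. Then \eqref{energy} becomes
\[
h_0t=L+\frac{\al h_0}{\G(2+\al)}L^{1+\al}+O(L^{1+2\al}),
\]
and item 3 follows.

\textsl{Step 2: comparison of two times.} Let $\varpi_s$ be the modulus of continuity of $\dot s$ on $[0,T_0]$, where $T_0$ is small. We claim that for $0\le t<t+\ve\le T_0$ and $L=s(t)$,
\begin{equation}\label{second}
|\dot s(t+\ve)-\dot s(t)|\le C(\varpi(\ve)+\ve^\al)+CL^\al\varpi_s(\ve),
\end{equation}
with $C$ independent of $T_0$. If $\ve\ge L$, then $s(t+\ve)\le(1+M)\ve$, and \eqref{second} follows from \eqref{first}.

Let $\ve<L$. Put $\la=s(t+\ve)/L$, so that $1\le\la\le1+M\ve/L$, and define
\[
\tilde\theta=t+\ve-\la^{1+\al}(t-\theta),\qquad\tilde u(x,\theta)=\la^{-\al}u(\la x,\tilde\theta),\qquad\tilde s(\theta)=\la^{-1}s(\tilde\theta).
\]
Let $t_0<t$ be the largest value of $\theta$ at which $\theta$ or $\tilde\theta$ vanishes. On $[t_0,t]$ we have $\tilde u\in\cS(\tilde s,h(\tilde\theta))$ and $0\le\tilde u\le M(\omega(\tilde s)-\omega)$. Furthermore,
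\[
\tilde s(t)=L,\qquad\ell_L(\tilde u(\cdot,t))=\dot s(t+\ve),\qquad|\tilde\theta-\theta|\le C\ve\Big(1+\frac{t-\theta}L\Big).
\]
We apply Lemma \ref{fluxbar} to $w=\tilde u-u$ with $\si=\min\{s,\tilde s\}$. The flux of $w$ is $h(\tilde\theta)-h(\theta)$, so we may take $a_0=C\varpi(\ve)$ and $a_1=a_0/L$. On $x=\si(\theta)$ we have $|w|\le M|\omega(\tilde s(\theta))-\omega(s(\theta))|$, and we distinguish two ranges of $\theta$.

If $t-\theta\le L/(2M)$, then $s(\theta)\ge L/2$ and $|\tilde\theta-\theta|\le C\ve$. The derivative of $\tilde s-s$ is $\la^\al\dot s(\tilde\theta)-\dot s(\theta)$, which is bounded by $C(\ve/L+\varpi_s(\ve))$. Since $\tilde s(t)=s(t)$, inequality \eqref{elem} gives
\[
|w(\si(\theta),\theta)|\le CL^{\al-1}(\ve/L+\varpi_s(\ve))(t-\theta).
\]
If $t-\theta>L/(2M)$, then $|\tilde s(\theta)-s(\theta)|\le M|\tilde\theta-\theta|+M\ve\le C\ve(t-\theta)/L$. Hence
\[
|w(\si(\theta),\theta)|\le C\Big(\ve\,\frac{t-\theta}L\Big)^\al\le C\ve^\al\,\frac{t-\theta}L .
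\]
Thus we may take $a_2$ with $a_2L=C(L^{\al-1}\ve+L^\al\varpi_s(\ve)+\ve^\al)$. As $L^{\al-1}\ve\le\ve^\al$, Lemma \ref{fluxbar} gives \eqref{second}.

\textsl{Step 3: conclusion.} We have $L\le MT_0$. Taking the supremum in \eqref{second} over $t$ and over all increments at most $\ve$, we get
\[
\varpi_s(\ve)\le C(\varpi(\ve)+\ve^\al)+CT_0^\al\varpi_s(\ve).
\]
For small $T_0$ the last term is absorbed, and $s\in C^{1+\gamma}([0,T_0])$. On $(0,T)$ the claim follows from Lemma \ref{conv} and Theorem \ref{regularity}.
\end{proof}

\begin{remark}
All exponents in Theorem \ref{corner} are sharp. In item 1, the exponent $\al$ is sharp by \eqref{expansion}. The exponent $\beta$ is sharp when $h$ has a jump, because $u(0,\cdot)-f$ is smooth by Lemma \ref{interior}. Item 3 shows that even a constant flux does not give $s\in C^{1+\gamma}([0,T))$ for any $\gamma>\al$. Finally, if $0<\gamma<\al$ and $h=1+t^\gamma$, then \eqref{first} gives $\dot s(t)=1+t^\gamma+o(t^\gamma)$.
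\end{remark}

\section{Conclusions}

We have shown that the space-fractional Stefan problem with a prescribed non-negative flux is well posed for all integrable data, whether or not liquid is present at the initial time. We have characterized the regularity of the free boundary and of the temperature in every class $C^{1+r}$, and we have found the sharp exponents at the initial time when $b=0$. This answers the two questions left open in \cite{RRV}. We have not considered fluxes that change sign, and we do not know whether the equivalence in Theorem \ref{regularity} extends to the real-analytic class.

\end{document}
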